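\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3truecm,hmargin=2.5truecm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pw}{\partial_\omega}
\newcommand{\HR}[1]{H_{\mathrm{Rabi}}^{#1}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
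\DeclareMathOperator{\cth}{cth}

\title[From the $\eta$-NCHO to the AQRM]{An elementary proof that the $\eta$-shifted
non-commutative harmonic oscillator covers the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\eta$-shifted non-commutative harmonic oscillator ($\eta$-NCHO) and the asymmetric
quantum Rabi model (AQRM) are described by a Heun and a confluent Heun equation,
respectively. Reyes-Bustos and Wakayama showed that their iso-parallel confluence process
carries the first equation to the second. We give a short proof of this result, including
the derivation of both equations from the Hamiltonians. In suitable Hermite bases the two
eigenvalue problems are the cases $s>0$ and $s=0$ of one tridiagonal system. A single
generating series turns this system into both differential equations, and the confluence
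becomes the evaluation of a rational function at $s=0$. No representation theory or
integral transform is needed. We also correct the accessory parameter printed in the
original preprint, and with it the relation between the parameters of the two models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\eta$-shifted non-commutative harmonic oscillator ($\eta$-NCHO) is the operator
\begin{equation}\label{eq:Q}
 Q^{(\eta)}=\bA\Bigl(-\frac12\partial_x^2+\frac12x^2\Bigr)
 +\bJ\Bigl(x\partial_x+\frac12+2i\eta\sqrt{\alpha\beta-1}\Bigr),\qquad
 \bA=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix},\quad
 \bJ=\begin{bmatrix}0&-1\\1&0\end{bmatrix},
\end{equation}
on $L^2(\R)\otimes\C^2$. The case $\eta=0$ goes back to Parmeggiani and Wakayama
\cite{PW}, and the shift was added by Reyes-Bustos and Wakayama \cite{RW}.

The asymmetric quantum Rabi model (AQRM) couples a two-level system to one mode of light.
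With $\psi=(x+\partial_x)/\sqrt2$, its Hamiltonian on the same space is
\begin{equation}\label{eq:H}
 \HR{\eta}=\psi^\dag\psi+\Delta\sigma_z+g\sigma_x(\psi+\psi^\dag)+\eta\sigma_x,\qquad
 \sigma_x=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
 \sigma_z=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\end{equation}
Its spectrum is usually studied in the Bargmann space, where it is governed by a confluent
Heun equation (see \cite{B,KRW}).

For $\eta=0$, Ochiai \cite{O} reduced the odd eigenvalue problem of \eqref{eq:Q} to a Heun
equation. Wakayama \cite{W} treated the even problem and found that merging two singular
points yields the equation of the Rabi model. The main result of \cite{RW}, Proposition 8.1
there, extends this to all $\eta$: the \emph{iso-parallel confluence process} takes the two
Heun pictures of the $\eta$-NCHO to the two confluent Heun pictures of the AQRM. In this
sense the first model covers the second. In these papers the Heun equation is reached
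through an element of $\mathcal U(\mathfrak{sl}_2)$, several representations, and a
Laplace transform that intertwines them up to boundary terms.

A shorter approach, and the closest to ours, is due to Nakahama \cite{N1,N2}. He uses
Laplace and Cayley transforms to obtain a first order system in a weighted Bergman space,
which tends after rescaling to the Bargmann form of the AQRM. He also identifies the
eigenvalue problem of \eqref{eq:Q} with that of a two-photon Rabi model. See
\cite{HS,N3,RW2} for later developments.

In this paper we prove the result of \cite{RW} using only the Hermite basis and power
series. Each model consists of two harmonic oscillators coupled by a constant. In an
eigenbasis of one oscillator the other is a tridiagonal matrix $\bM$, and \emph{the
matrices of the two models belong to one family}, with a parameter $s\ge0$. One lemma
therefore gives both differential equations, in coordinates in which the confluence is just
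$s\to0$ (Figure \ref{fig:plan}).

\begin{figure}[h]
\centering
\begin{tikzcd}[column sep=6em]
 \eta\text{-NCHO}\arrow[r,"\text{squeezed basis}"]
 & \bM,\ s=\frac1{\alpha\beta-1}\arrow[r,"\text{Lemma \ref{lem:key}}"]
 & \text{Heun ODE}\arrow[d,Rightarrow,"\;s\to0"]\\
 \text{AQRM}\arrow[r,"\text{displaced basis}"]
 & \bM,\ s=0\arrow[r,"\text{Lemma \ref{lem:key}}"]
 & \text{confluent Heun ODE}
\end{tikzcd}
\caption{Plan of the proof}\label{fig:plan}
\end{figure}

One formula in the statement has to be corrected. The accessory parameter printed in
\cite{RW} is $-4$ times the one that belongs to the $\eta$-NCHO. With the right value, the
confluence parameter $k$ is $\Delta/(2g^2)$ and does not depend on the energy. Appendix
\ref{sec:app} verifies this from the definitions of \cite{RW}, and shows that our proof also
covers the operators as printed. All references to \cite{RW} are to the arXiv text of
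September 2022; we have not compared it with the journal version.

The paper has three parts. Part \ref{part:one} contains the lemma and the Heun picture of
the $\eta$-NCHO. Part \ref{part:two} applies the same lemma to the AQRM and proves the main
result, Theorem \ref{thm:main}. Part \ref{part:three}, which the proof does not use,
discusses quasi-exact solutions and the relation to earlier arguments.

\part{The Heun picture}\label{part:one}

\section{Definitions and a first order system}\label{sec:def}

As in \cite{RW}, we assume $\alpha,\beta>0$, $\alpha\ne\beta$, $t:=\alpha\beta>1$ and
$\eta\in\R$. We also take $g,\Delta>0$.

We use the following standard facts (see \cite[Appendix to V.3]{RS}). The normalized Hermite
functions $\phi_n$ form an orthonormal basis of $L^2(\R)$, have parity $(-1)^n$, and satisfy
$\psi^\dag\phi_n=\sqrt{n+1}\,\phi_{n+1}$ and $\psi\phi_n=\sqrt n\,\phi_{n-1}$. A function
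lies in the Schwartz space $\cS$ exactly when its Hermite coefficients decrease rapidly, and
its expansion then converges in $\cS$.

By an eigenfunction we mean an $L^2$ solution in the sense of distributions. If $U$ is a
unitary operator that restricts to an automorphism of $\cS$, then the functions $U\phi_n$
span a dense subspace of $\cS$. So an eigenvalue equation holds exactly when it holds
coefficient by coefficient in this basis. All eigenfunctions will turn out to lie in $\cS$,
so the choice of operator domain plays no role.

\begin{dfn}
For complex parameters $s,r,d,A,\eta$, put $m=1-s(\omega-1)$ and
\[
 X=\omega\pw+A+\eta,\qquad Y=(\omega-1)(m\pw-r)+A-\eta .
\]
The \emph{basic system} for a pair of functions $f(\omega),h(\omega)$ is
\begin{equation}\label{eq:sys}
 Xf=d\,h,\qquad Yh=d\,f .
\end{equation}
The associated second order operators are
\[
 \cD(s,r,d;A,\eta)=\frac1{\omega(\omega-1)m}(YX-d^2),\qquad
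 \bar\cD(s,r,d;A,\eta)=\frac1{\omega(\omega-1)m}(XY-d^2).
\]
\end{dfn}

If $d\ne0$, either unknown in \eqref{eq:sys} determines the other. Hence, on any domain,
\begin{equation}\label{eq:elim}
 \ker\cD\ \xleftarrow{\ \sim\ }\ \{\text{holomorphic solutions }(f,h)\text{ of \eqref{eq:sys}}\}
 \ \xrightarrow{\ \sim\ }\ \ker\bar\cD,
\end{equation}
where the maps are the two projections and the kernels consist of holomorphic functions.

Let us expand the operators. With $\chi=A^2-\eta^2+r(A+\eta)-d^2$, we have
\begin{align*}
 YX-d^2&=\omega(\omega-1)m\,\pw^2
 +\bigl[(1+A+\eta)(\omega-1)m+(A-\eta)\omega-r\omega(\omega-1)\bigr]\pw
 +\chi-r(A+\eta)\omega,\\
 XY-YX&=\bigl[m-s\omega(\omega-1)\bigr]\pw-r\omega .
\end{align*}
Dividing by $\omega(\omega-1)m$ and using $1=m+s(\omega-1)$ gives
\begin{align}
 \cD&=\pw^2+\Bigl(\frac{1+A+\eta}{\omega}+\frac{A-\eta}{\omega-1}
   -\frac{r-s(A-\eta)}{m}\Bigr)\pw
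   +\frac{\chi-r(A+\eta)\omega}{\omega(\omega-1)m},\label{eq:D}\\
 \bar\cD&=\pw^2+\Bigl(\frac{A+\eta}{\omega}+\frac{1+A-\eta}{\omega-1}
   -\frac{r+s-s(A-\eta)}{m}\Bigr)\pw
   +\frac{\chi-r(1+A+\eta)\omega}{\omega(\omega-1)m}.\label{eq:Dbar}
\end{align}

\section{Eigenvalue problems in tridiagonal form}\label{sec:key}

For $s>0$ let $\Omega_s$ be the disc $|\omega|<1+1/s$, and let $\Omega_0=\C$. The only
singular points of \eqref{eq:sys} in $\Omega_s$ are $0$ and $1$. Write $\cO(\Omega_s)$ for
the holomorphic functions on $\Omega_s$, and let $\bN=\operatorname{diag}(0,1,2,\dots)$.

\begin{lem}\label{lem:key}
Let $s\ge0$ and $r>0$, and let $\bM=(M_{jn})_{j,n\ge0}$ be a Hermitian tridiagonal matrix
with
\begin{equation}\label{eq:M}
 M_{nn}=r+(1+2s)n,\qquad |M_{n+1,n}|^2=(1+s)(n+1)(r+sn).
\end{equation}
Then the solutions $u,v\in\ell^2$ of
\begin{equation}\label{eq:mat}
 (\bN+A+\eta)u=d\,v,\qquad(\bM+A-\eta)v=d\,u
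\end{equation}
are in linear bijection with the solutions $f,h\in\cO(\Omega_s)$ of \eqref{eq:sys}.
Moreover, these sequences decay exponentially.
\end{lem}

\begin{proof}
Define nonzero numbers $w_n$ by $w_0=1$ and $M_{n+1,n}w_{n+1}=-(r+sn)w_n$. The map
\[
 u\longmapsto \sum_{n\ge0}w_nu_n\omega^n
\]
is a bijection from sequences to formal power series, and it turns $\bN$ into $\omega\pw$.
By \eqref{eq:M} we have $M_{n-1,n}w_{n-1}=-(1+s)n\,w_n$. So it turns $\bM$ into the operator
\begin{equation}\label{eq:mono}
 \omega^n\longmapsto-(r+sn)\omega^{n+1}+\bigl(r+(1+2s)n\bigr)\omega^n-(1+s)n\,\omega^{n-1},
\end{equation}
which is $(\omega-1)(m\pw-r)$. Thus \eqref{eq:mat} is equivalent to \eqref{eq:sys} for the
formal series $f,h$ attached to $u,v$. It remains to compare the growth conditions, using
\[
 \Bigl|\frac{w_{n+1}}{w_n}\Bigr|^2=\frac{r+sn}{(1+s)(n+1)}.
\]

Let $s>0$ and $R=1+1/s$, so that $|w_n|^{1/n}\to R^{-1/2}$. If $u,v\in\ell^2$, then $f,h$
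converge for $|\omega|<\sqrt R$. As $\sqrt R>1$ and \eqref{eq:sys} has no singular point in
$1<|\omega|<R$, they converge on all of $\Omega_s$. Conversely, if $f,h$ converge on
$\Omega_s$, then $\limsup(|u_n|+|v_n|)^{1/n}\le\sqrt R/R<1$.

Let $s=0$, so that $|w_n|^2=r^n/n!$. If $u,v\in\ell^2$, then $f,h$ are entire. Conversely,
suppose they are entire. Solved for $(f',h')$, the system has bounded coefficients on
$|\omega|\ge2$, so Gronwall's inequality gives $|f|+|h|\le Ce^{C|\omega|}$ for some $C$.
Cauchy's estimate on $|\omega|=n$, together with $n!\le n^n$, then gives
$|u_n|+|v_n|\le 2C(e^C/\sqrt{rn})^n$ for $n\ge1$.
\end{proof}

\section{Heun picture of the $\eta$-NCHO}\label{sec:ncho}

For $a,\nu\in\C$, set
\[
 B=a-\tfrac12,\qquad A=\tfrac12(B-\nu),\qquad
 \epsilon=\frac{|\alpha-\beta|}{\alpha+\beta},\qquad
 q=(t-1)\bigl(A^2-\eta^2-\tfrac14\epsilon^2\nu^2\bigr)+B(A+\eta).
\]
The Heun operators of \cite[Proposition 4.2]{RW}, with the corrected accessory parameter
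$q$, are
\begin{align*}
 \Lambda^a_\nu&=\pw^2+\Bigl(\frac{1+A+\eta}{\omega}+\frac{A-\eta}{\omega-1}
  +\frac{B-A+\eta}{\omega-t}\Bigr)\pw
  +\frac{(A+\eta)B\omega-q}{\omega(\omega-1)(\omega-t)},\\
 \bar\Lambda^a_\nu&=\pw^2+\Bigl(\frac{A+\eta}{\omega}+\frac{1+A-\eta}{\omega-1}
  +\frac{1+B-A+\eta}{\omega-t}\Bigr)\pw
  +\frac{(1+A+\eta)B\omega-q}{\omega(\omega-1)(\omega-t)}.
\end{align*}
There the first is attached to $Q^{(\eta)}$ and the second to the twisted operator
$\bK Q^{(\eta)}\bK$, where $\bK=\sigma_x$. Take
\begin{equation}\label{eq:par}
 s=\frac1{t-1},\qquad r=\frac{B}{t-1},\qquad d=\frac{\epsilon\nu}2 .
\end{equation}
Then $m=-s(\omega-t)$ and $\chi=sq$, so \eqref{eq:D} and \eqref{eq:Dbar} read
\begin{equation}\label{eq:LD}
 \Lambda^a_\nu=\cD(s,r,d;A,\eta),\qquad\bar\Lambda^a_\nu=\bar\cD(s,r,d;A,\eta).
\end{equation}

\begin{prop}\label{prop:ncho}
Let $\lambda\in\R$ and $\nu=\dfrac{(\alpha+\beta)\lambda}{2\sqrt{t(t-1)}}$. For $a=1$
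(resp.\ $a=2$), the space of even (resp.\ odd) solutions of
$Q^{(\eta)}\varphi=\lambda\varphi$ is isomorphic to each of the kernels of $\Lambda^a_\nu$
and $\bar\Lambda^a_\nu$ on the disc $|\omega|<t$. The same holds for $\bK Q^{(\eta)}\bK$.
\end{prop}

\begin{proof}
The last assertion follows from the first by $\varphi\mapsto\bK\varphi$. Put
$\tau=\sqrt{1+s}=\sqrt{st}$ and
\[
 b=\frac{\tau\partial_x+(1+i\sqrt s)x}{\sqrt{2\tau}},\qquad
 c=\frac{\tau\partial_x+(1-i\sqrt s)x}{\sqrt{2\tau}} .
\]
Then $b^\dag b+\frac12$ and $c^\dag c+\frac12$ are the two operators
$\frac\tau2(x^2-\partial_x^2)\mp i\sqrt s\,(x\partial_x+\frac12)$, in that order. Multiply
the first row of $Q^{(\eta)}\varphi=\lambda\varphi$ by $\tau/\sqrt\alpha$ and the second by
$\mp i\tau/\sqrt\beta$, and add. In terms of
$u=\sqrt\alpha\,\varphi_1-i\sqrt\beta\,\varphi_2$ and
$v=\sqrt\alpha\,\varphi_1+i\sqrt\beta\,\varphi_2$, we get the equivalent system
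\begin{equation}\label{eq:two}
 \bigl(b^\dag b+\tfrac12-\nu+2\eta\bigr)u=\tfrac{\beta-\alpha}{\alpha+\beta}\,\nu v,\qquad
 \bigl(c^\dag c+\tfrac12-\nu-2\eta\bigr)v=\tfrac{\beta-\alpha}{\alpha+\beta}\,\nu u .
\end{equation}
After changing the sign of $v$ if necessary, the right sides are $2dv$ and $2du$.

We have $b=U\psi U^{-1}$ for the unitary operator
$U\phi(x)=\tau^{-1/4}e^{-i\sqrt s\,x^2/(2\tau)}\phi(x/\sqrt\tau)$, which preserves $\cS$
and parity. Also $c=b-i\sqrt s\,(b+b^\dag)$, so
\[
 c^\dag c=(1+2s)b^\dag b+s+(s-i\sqrt s)(b^\dag)^2+(s+i\sqrt s)b^2 .
\]
Let $\rho=a-1\in\{0,1\}$, so that $B=\rho+\frac12$. The functions $U\phi_{2n+\rho}$, $n\ge0$,
form an orthonormal basis of the functions of the given parity. In this basis
$\frac12(b^\dag b-\rho)$ is $\bN$, and $\frac12(c^\dag c-\rho)$ is a Hermitian tridiagonal
matrix $\bM$ with
\[
 M_{nn}=sB+(1+2s)n,\qquad
 |M_{n+1,n}|^2=\tfrac14s(1+s)(2n+\rho+1)(2n+\rho+2)=s(1+s)(n+1)(n+B).
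\]
This is \eqref{eq:M}, and \eqref{eq:two} divided by $2$ is \eqref{eq:mat}. For
$\lambda\ne0$, Lemma \ref{lem:key}, \eqref{eq:elim} and \eqref{eq:LD} finish the proof.

For $\lambda=0$ we have $d=0$, and the lemma identifies the eigenspace with
$\ker X\oplus\ker Y$. Now $A=B/2>0$, so one of $A\pm\eta$ is positive. Hence one of $X,Y$ has
a negative exponent at its only singular point in $\Omega_s$, which is a regular singularity.
Solving by power series at that point and continuing analytically shows that this operator
is bijective on $\cO(\Omega_s)$. Therefore
$\ker YX\cong\ker X\oplus\ker Y\cong\ker XY$.
\end{proof}

\begin{rem}
The disc can be replaced by any simply connected domain that contains $[0,1]$ but not $t$,
since a solution holomorphic near $[0,1]$ extends to every such domain.
\end{rem}

\part{The confluence to the AQRM}\label{part:two}

\section{Confluent Heun picture of the AQRM}\label{sec:aqrm}

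For $E\in\R$, set $A=-(E+g^2)$ and $\mu=A^2+4g^2A-\Delta^2$. The two confluent Heun
operators of \cite[Section 7]{RW} are
\begin{align*}
 \cH_1^\eta(E)&=\pw^2+\Bigl(-4g^2+\frac{1+A+\eta}{\omega}+\frac{A-\eta}{\omega-1}\Bigr)\pw
 +\frac{\mu+4\eta g^2-\eta^2-4g^2(A+\eta)\omega}{\omega(\omega-1)},\\
 \cH_2^\eta(E)&=\pw^2+\Bigl(-4g^2+\frac{A-\eta}{\omega}+\frac{1+A+\eta}{\omega-1}\Bigr)\pw
 +\frac{\mu-4\eta g^2-\eta^2-4g^2(1+A-\eta)\omega}{\omega(\omega-1)}.
\end{align*}
Since $m=1$ for $s=0$, formulas \eqref{eq:D} and \eqref{eq:Dbar} show that
\begin{equation}\label{eq:HD}
 \cH_1^\eta(E)=\cD(0,4g^2,\Delta;A,\eta),\qquad
 \cH_2^\eta(E)=\bar\cD(0,4g^2,\Delta;A,-\eta).
\end{equation}

\begin{prop}\label{prop:aqrm}
The space of solutions of $\HR{\eta}\varphi=E\varphi$ is isomorphic to each of the kernels
of $\cH_1^\eta(E)$ and $\cH_2^\eta(E)$ on entire functions.
\end{prop}

\begin{proof}
Put $b=\psi+g$, $c=\psi-g$, $u=\varphi_1+\varphi_2$ and $v=\varphi_2-\varphi_1$. The sum and
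difference of the two rows of the eigenvalue equation are
\[
 (b^\dag b+A+\eta)u=\Delta v,\qquad(c^\dag c+A-\eta)v=\Delta u .
\]
Here $b=U\psi U^{-1}$ with $U\phi(x)=\phi(x+\sqrt2g)$, and
$c^\dag c=b^\dag b+4g^2-2g(b+b^\dag)$. In the basis $U\phi_n$ the system is therefore
\eqref{eq:mat} with $(s,r,d)=(0,4g^2,\Delta)$. Lemma \ref{lem:key}, \eqref{eq:elim} and
\eqref{eq:HD} give the claim for $\cH_1^\eta(E)$. Applied to $\HR{-\eta}$ they give it for
$\cH_2^\eta(E)$, because $\varphi(x)\mapsto\sigma_z\varphi(-x)$ intertwines $\HR{\eta}$ and
$\HR{-\eta}$.
\end{proof}

\section{The iso-parallel confluence process}\label{sec:main}

\begin{dfn}\label{dfn:iso}
Fix $a,\nu,\eta$. The \emph{iso-parallel confluence process} with parameters $r\in\C$ and
$k\in\R$ replaces $(a,\nu)$ by $(a+p,\nu+p)$ and lets $t=\alpha\beta\to\infty$ in such a way
that
\[
 p/t\to r,\qquad t\epsilon\to k .
\]
\end{dfn}

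This includes \cite[Definition 8.1]{RW}, where the stronger condition
$\epsilon=k/t+o(t^{-2})$ is imposed. We can now prove the main result.

\begin{thm}\label{thm:main}
Under the iso-parallel confluence process, the coefficients of the Heun operators
$\Lambda^{a+p}_{\nu+p}$ and $\bar\Lambda^{a+p}_{\nu+p}$ of the $\eta$-NCHO and of its twist
converge, locally uniformly on $\C\setminus\{0,1\}$, to those of the confluent Heun operators
\begin{align}
 &\pw^2+\Bigl(-r+\frac{1+A+\eta}{\omega}+\frac{A-\eta}{\omega-1}\Bigr)\pw
   +\frac{\chi_\infty-r(A+\eta)\omega}{\omega(\omega-1)},\label{eq:lim1}\\
 &\pw^2+\Bigl(-r+\frac{A+\eta}{\omega}+\frac{1+A-\eta}{\omega-1}\Bigr)\pw
   +\frac{\chi_\infty-r(1+A+\eta)\omega}{\omega(\omega-1)},\label{eq:lim2}
\end{align}
where $A=\frac14(2a-2\nu-1)$ and $\chi_\infty=A^2-\eta^2+r(A+\eta)-\frac14k^2r^2$. For
\begin{equation}\label{eq:dict}
 r=4g^2,\qquad A=-(E+g^2),\qquad k=\frac{\Delta}{2g^2},
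\end{equation}
the operator \eqref{eq:lim1} is the picture $\cH_1^\eta(E)$ of the AQRM, and \eqref{eq:lim2}
becomes the picture $\cH_2^\eta(E)$ after the change $\eta\mapsto-\eta$.
\end{thm}

\begin{proof}
The shift by $p$ leaves $A$ unchanged, and the parameters \eqref{eq:par} become
\[
 \Bigl(\frac1{t-1},\ \frac{B+p}{t-1},\ \frac{\epsilon(\nu+p)}2\Bigr)\longrightarrow
 \Bigl(0,\ r,\ \frac{kr}2\Bigr).
\]
The coefficients in \eqref{eq:D} and \eqref{eq:Dbar} are polynomials divided by
$\omega(\omega-1)m$, and $m\to1$ locally uniformly. By \eqref{eq:LD}, the limits are
$\cD(0,r,kr/2;A,\eta)$ and $\bar\cD(0,r,kr/2;A,\eta)$, that is, \eqref{eq:lim1} and
\eqref{eq:lim2}. Under \eqref{eq:dict} we have $kr/2=\Delta$, and \eqref{eq:HD} gives the
last assertion.
\end{proof}

\begin{rem}
For $s>0$, the entries \eqref{eq:M} are the recurrence coefficients of the Meixner
polynomials with parameters $r/s$ and $s/(1+s)$. For $s=0$ they are those of the Charlier
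polynomials with parameter $r$. The confluence is thus the classical limit from the first
family to the second \cite[Sections 9.10 and 9.14]{KLS}.
\end{rem}

\part{Further discussion}\label{part:three}

\section{Descent and ascent of quasi-exact solutions}\label{sec:judd}

The basic system also explains the behavior of polynomial solutions studied in
\cite[Sections 9 and 10]{RW}. Fix an integer $N\ge1$ and let $A=-N-\eta$, which corresponds
to $E=N+\eta-g^2$. Define polynomials $P_i(s,r,d^2)$ by $P_{-1}=0$, $P_0=1$ and
\[
 P_i=\bigl(ir+d^2-i(i+2\eta)+2si(N-i)\bigr)P_{i-1}
 -i(i-1)(N-i+1)(1+s)\bigl(r+s(N-i)\bigr)P_{i-2}.
\]
At $s=0$ this is the recurrence defining the constraint polynomials
$P^{(N,\eta)}_i(r,d^2)$ of the AQRM \cite{KRW}.

\begin{prop}
Let $s\ge0$ and $r,d>0$. The system \eqref{eq:sys} has a nonzero polynomial solution with
$\deg f\le N$ if and only if $P_N(s,r,d^2)=0$. It is then unique under the normalization
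$h(0)=1$.

If such solutions exist along an iso-parallel process with real $a,p$ and parameters
\eqref{eq:dict}, they converge to the corresponding (Juddian) solution for the AQRM.
Conversely, if $P^{(N,\eta)}_N(4g^2,\Delta^2)=0$, then the Juddian solution is such a limit.
\end{prop}

\begin{proof}
Since $X=\omega\pw-N$, the first equation says that $h=\sum_{n<N}h_n\omega^n$ and
$f_n=-dh_n/(N-n)$ for $n<N$. The coefficient of $\omega^N$ in the second equation determines
$f_N$. The remaining coefficients give
\[
 (N-n)(Yh)_n+d^2h_n=0\qquad(0\le n<N),
\]
that is, $(\bT+d^2)h=0$ for a real $N\times N$ tridiagonal matrix $\bT=\bT(s,r)$. Reading its
entries from \eqref{eq:mono} and expanding from the corner $n=N-1$, we find
$\det(\bT+d^2)=P_N$. The off-diagonal entries of $\bT$ are negative. Hence $h_0$ determines
the solution, continuously in $(s,r,d)$, and the first two assertions follow.

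For the same reason $\bT$ is similar to a real symmetric matrix, so its eigenvalues are real,
and they are continuous in $(s,r)$. Suppose $P_N(0,4g^2,\Delta^2)=0$, and take $a=1$ and
$p=4g^2t$. For large $t$ there is then $d_t\to\Delta$ with
$P_N\bigl(\frac1{t-1},\frac{B+p}{t-1},d_t^2\bigr)=0$. Choose $\alpha,\beta$ with
$\alpha\beta=t$ and $\epsilon=2d_t/(\nu+p)$, which lies in $(0,1)$ for large $t$. Then
$t\epsilon\to\Delta/(2g^2)$, as required.
\end{proof}

The value $k=\Delta/(2g^2)$ already appears in \cite[Theorem 10.1]{RW}, where it is
reconciled with the formula for $k$ in Proposition 8.1 by an extra compatibility condition.
With the corrected accessory parameter and Definition \ref{dfn:iso}, no such condition is
needed.

\section{Comparison with earlier proofs}\label{sec:comp}

Several ingredients of our argument are known. The passage to two coupled oscillators and the
elimination of one component come from \cite{O,W,RW}, where they produce a product of two
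first order elements of $\mathcal U(\mathfrak{sl}_2)$. A change of scale and phase like our
$U$ is used there and in \cite{HS}. Expansions in displaced and squeezed bases were applied
to Rabi models in \cite{C}. Taking the limit in a first order system is Nakahama's idea
\cite[Remark 4.2]{N1}, \cite[Section 4]{N2}. He also observes in \cite{N1} that holomorphy
forces a finite norm, and our monomials $w_n\omega^n$ are, up to scaling and phases, the
standard bases of his Bergman and Fock spaces.

What we add is the common normal form \eqref{eq:M} and its direct translation into
\eqref{eq:sys}. Compared with \cite{RW}, this removes the representations $\pi'_a$ and
$\varpi_a$, the modified Laplace transform with its boundary terms, and the separate
treatment of the two parities and of the twisted operator.

Compared with \cite{N1,N2}, it removes the Laplace, Cayley and Bargmann transforms, whose
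unitarity and intertwining properties are the input there. It also leads straight to the
operators of the theorem. The system in \cite[Section 4]{N2} has five singular points, all
four finite ones depending on the parameters. To reach the Heun operators from it one still
needs a M\"obius transformation, a change of gauge and an elimination. In \eqref{eq:sys} the
singular points $0$ and $1$ stay fixed, nothing is rescaled, and the two models differ by the
single term $-s(\omega-1)^2\pw$ in $Y$.

\appendix
\section{The accessory parameter}\label{sec:app}

We check that $\Lambda^a_\nu$ is, for every $a\in\C$, the operator that \cite{RW} constructs.
Let $\sh\kappa=\sqrt s$, so that $\ch2\kappa=1+2s$ and $\sh2\kappa=2s\sqrt t$. In terms of
$\nu$ and the standard basis $\mathsf H,\mathsf E,\mathsf F$ of $\mathfrak{sl}_2$, the
element used there is
\[
 \mathcal R^{(\eta)}=\Bigl(2(\mathsf E-\mathsf F)-2\cth(2\kappa)\mathsf H
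 +\frac{2\nu+4\eta}{\sh2\kappa}\Bigr)(\mathsf H-\nu+2\eta)+\frac{2\epsilon^2\nu^2}{\sh2\kappa},
\]
and the twisted element has the two factors interchanged. In the variable $\omega=\sqrt t\,z^2$,
the representation $z^{1-a}\varpi_a(\cdot)z^{a-1}$ of \cite[Section 4]{RW} is
\[
 \mathsf H\mapsto2\omega\pw+B,\qquad
 \mathsf E\mapsto t^{-1/2}\omega(\omega\pw+B),\qquad
 \mathsf F\mapsto-t^{1/2}\pw .
\]
The two factors become $-4Y/\sh2\kappa$ and $2X$. Therefore
\[
 z^{1-a}\varpi_a(\mathcal R^{(\eta)})z^{a-1}=-\frac4{s\sqrt t}(YX-d^2)
 =\frac4{\sqrt t}\,\omega(\omega-1)(\omega-t)\Lambda^a_\nu ,
\]
and likewise for $\bar\Lambda^a_\nu$. This is the identity of \cite[Proposition 4.2]{RW},
with accessory parameter $q$. The value printed there is
\[
 \bar q_a=\bigl[-(B-\nu)^2+4\eta^2+\epsilon^2\nu^2\bigr](t-1)-2B(B-\nu+2\eta)=-4q .
\]

If the printed value is kept, the proof of Theorem \ref{thm:main} applies with $\chi$
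replaced by $-4\chi$. The limits are then \eqref{eq:lim1} and \eqref{eq:lim2} with
$-4\chi_\infty$ in place of $\chi_\infty$, which are the two confluent equations displayed in
\cite[Section 8]{RW}. For $r=4g^2$ and $A=-(E+g^2)$, the first equals $\cH_1^\eta(E)$ exactly
when $-4\chi_\infty=\mu+4\eta g^2-\eta^2$, that is,
\[
 k^2=\frac{5\{(E+g^2)^2-4g^2(E+g^2)+4g^2\eta-\eta^2\}-\Delta^2}{(4g^2)^2}.
\]
The second gives $\cH_2^\eta(E)$ after $\eta\mapsto-\eta$, applied also in this condition.
This is the formula of \cite[Proposition 8.1]{RW}, except that $4g^2\eta-\eta^2$ is
misprinted there as $4g^2(\eta-\eta^2)$. So the factor $5$ and the dependence on $E$ both
come from the factor $-4$ in $\bar q_a$.

\begin{thebibliography}{99}

\bibitem{B} D.~Braak, \emph{Integrability of the Rabi model},
Phys. Rev. Lett. \textbf{107} (2011), 100401.

\bibitem{C} Q.-H.~Chen, C.~Wang, S.~He, T.~Liu and K.-L.~Wang,
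\emph{Exact solvability of the quantum Rabi model using Bogoliubov operators},
Phys. Rev. A \textbf{86} (2012), 023822.

\bibitem{HS} F.~Hiroshima and T.~Shirai, \emph{Fiber decomposition of non-commutative
harmonic oscillators by two-photon quantum Rabi models}, arXiv:2408.04239.

\bibitem{KRW} K.~Kimoto, C.~Reyes-Bustos and M.~Wakayama, \emph{Determinant expressions of
constraint polynomials and the spectrum of the asymmetric quantum Rabi model},
Int. Math. Res. Not. (2021); arXiv:1712.04152.

\bibitem{KLS} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw,
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{N1} R.~Nakahama, \emph{Representation theory of
$\mathfrak{sl}(2,\R)\simeq\mathfrak{su}(1,1)$ and a generalization of non-commutative
harmonic oscillators}, arXiv:2310.17118.

\bibitem{N2} R.~Nakahama, \emph{Equivalence between non-commutative harmonic oscillators and
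two-photon quantum Rabi models}, arXiv:2405.19814.

\bibitem{N3} R.~Nakahama, \emph{Special values of spectral zeta functions of one-, two-photon
quantum Rabi models and non-commutative harmonic oscillators}, arXiv:2602.01628.

\bibitem{O} H.~Ochiai, \emph{Non-commutative harmonic oscillators and Fuchsian ordinary
differential operators}, Comm. Math. Phys. \textbf{217} (2001), 357--373.

\bibitem{PW} A.~Parmeggiani and M.~Wakayama, \emph{Oscillator representations and systems of
ordinary differential equations}, Proc. Natl. Acad. Sci. USA \textbf{98} (2001), 26--30.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional
Analysis}, Academic Press, 1980.

\bibitem{RW} C.~Reyes-Bustos and M.~Wakayama, \emph{Covering families of the asymmetric
quantum Rabi model: $\eta$-shifted non-commutative harmonic oscillators},
arXiv:2209.14665; journal version in Comm. Math. Phys. (2023).

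\bibitem{RW2} C.~Reyes-Bustos and M.~Wakayama, \emph{Two-photon quantum Rabi models --
Spectral degeneracy and symmetries}, arXiv:2609.00750.

\bibitem{W} M.~Wakayama, \emph{Equivalence between the eigenvalue problem of non-commutative
harmonic oscillators and existence of holomorphic solutions of Heun differential equations,
eigenstates degeneration, and the Rabi model}, Int. Math. Res. Not. (2016), 759--794.

\end{thebibliography}

\end{document}
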